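\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,setspace}
\usepackage[authoryear,round]{natbib}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{example}{\bf Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\bigskip}
\DeclareMathOperator{\pos}{pos}

\begin{document}
\title{Counting with caution:\\ Loss aversion and optimal positional voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A positional voting rule judges each candidate only by how often she is ranked first, second, and so on. We show that the smallest metric distortion such a rule can guarantee is exactly $2+\sqrt5\approx4.236$. The best previous guarantee we know of is 11. An optimal rule evaluates a candidate's positions as a loss averse contestant evaluates a prize lottery, with a coefficient equal to the golden ratio. Bucklin's rule belongs to the same family and has distortion exactly 5. Rules that may use the whole table of position counts cannot go below $1+2\sqrt2$ if deterministic; if randomized, their optimal distortion is exactly 3.
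\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

This paper asks how good a winner can be found by \emph{positional} voting, in which each candidate is judged by her own tally of first places, second places, and so on. We work in the metric model of \cite{ABEPS}. Voters and candidates lie in an unknown metric space, and ballots rank candidates by distance. The \emph{distortion} of a rule is the worst ratio of the winner's total distance from the voters to that of the best candidate.

Positional methods are the most familiar way of counting ranked ballots. They include plurality, the Borda count and all other point systems. They also include nonlinear methods such as Bucklin's rule, medal tables and trimmed averages of judges' ranks. Their tallies are small and can be added across precincts.

Yet their performance is not well understood. With unrestricted use of the ballots, the optimal deterministic distortion is 3 \citep{GHS,KK}. Every point system has unbounded distortion as the number of candidates grows \citep{SE}. Nonlinear methods can do better: \cite{AFP} prove a bound of 11 for a coordination procedure that amounts to Bucklin's rule. To our knowledge, this has left the optimal distortion of positional voting anywhere between 3 and 11.

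We close this gap with a quota rule that can be described in terms from the theory of tournaments. \cite{RW} study contestants who are loss averse over rank-based prizes. Their key step is to rewrite the comparisons between prizes in terms of the differentials between adjacent prizes. The problem then separates into elementary tournaments, each sharing the budget equally among the top $r$, and loss aversion only changes the weight given to reaching the top $r$. A candidate's position on a random ballot is also a lottery over ranks, so it can be evaluated in the same way.

In these terms, the quota rule becomes what we call the \emph{loss averse count}. Let the top $r$ positions share a prize, and raise $r$ until the lottery has positive value for some candidate with loss aversion $\theta$. Then elect the candidate who values it most.

There are two main results. First, the distortion of this count is unbounded for $\theta\le1$, and is exactly $1+2\max\{\theta,1/(\theta-1)\}$ for $\theta>1$. The case $\theta=2$ is Bucklin's rule, whose distortion is therefore 5. The minimum, $2+\sqrt5$, is reached when $\theta$ is the golden ratio.

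Second, no positional rule does better. This holds for every way of ordering tallies, whether or not it is monotone, continuous or representable by a score.

The intuition is that a count can err in two ways. If it stops too early, it elects the favorite of a small minority over a cluster of candidates supported by everyone else. If it stops too late, it overlooks a candidate with strong early support in favor of one whom almost all voters like less. Loss aversion sets how much support is needed to stop, and the golden ratio equates the two errors. For the lower bound, we chain many errors of the second kind with one of the first. A rule that avoided all of them would have to prefer some tally to itself.

We also consider rules that may use all candidates' tallies in any way. The optimal distortion of randomized rules of this kind is exactly 3. For deterministic ones we prove a lower bound of $1+2\sqrt2\approx3.828$, but we do not close the remaining gap to $2+\sqrt5$.

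\paragraph{Related literature} \cite{AFSV} survey the distortion literature. Our question is the positional counterpart of one studied for pairwise counts. Rules based on the majority relation have optimal distortion 5 \citep{ABEPS}. With the sizes of majorities, \cite{MW} reach $2+\sqrt5$ by a golden-ratio trade-off that resembles ours but uses different data. \cite{CRTW} improve this to $3.9312$, and \cite{LW} improve it further. Our lower bound thus shows that the best positional rule is strictly worse than the best pairwise rule. Other restrictions on information are studied by \cite{Kempe} and \cite{FP}.

The rules themselves have precedents. Positional voting in the wide sense goes back to \cite{G}, and rank-dependent scores to \cite{GLMP}. Lowering a threshold position until some candidate reaches a quota is the fallback bargaining of \cite{BK}. Our contribution is the exact distortion of these quota rules and the proof that one of them is optimal.

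We borrow two further tools. Measuring distances from the best candidate, and using metrics with values in $\{0,1,2,3\}$ for lower bounds, both follow \cite{CR}. The rank-dependent form of the preferences of \cite{KR} is known from \cite{MR}. Strong loss aversion, $\theta>1$, is studied in all-pay contests by \cite{RW2}.

\bigskip

Section \ref{sec:model} sets up the model, and Section \ref{sec:cost} gives two lemmas on social cost. Section \ref{sec:loss} computes the effect of loss aversion on distortion. Section \ref{sec:opt} proves optimality, and Section \ref{sec:concl} concludes. Proofs not given in the text are in Appendix \ref{app}.

\section{The model}
\label{sec:model}

A set $C$ of $m\ge2$ candidates and finitely many voters lie in a space with a pseudometric $\rho$. Each voter $i$ submits a strict ranking of $C$ in order of increasing distance, with ties ordered arbitrarily. We write $\Pr$ and $\mathbb E$ for averages over voters. The social cost of candidate $c$ is $S(c)=\mathbb E\,\rho(i,c)$.

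Let $\pos_i(c)$ be the position of $c$ on ballot $i$, where 1 is the top. The \emph{standings} of $c$ are the numbers
\[
P_r(c)=\Pr(\pos_i(c)\le r),\qquad r=1,\ldots,m,
\]
and we set $P_0(c)=0$. They are equivalent to the distribution of her position.

A \emph{positional rule} $f$ specifies, for each $m$, a complete and transitive ordering of all possible standings. Its winners are the candidates whose standings are highest in this ordering. Its distortion with $m$ candidates, $D_m(f)$, is the supremum of $S(a)/\min_cS(c)$ over all elections and all winners $a$, with $0/0=1$.\footnote{Breaking ties by a fixed list of names gives the same distortion, since candidates can be relabeled. The ordering may also depend on the number of voters: the finitely many electorates in each lower bound can be replicated to a common size.} Finally, $D(f)=\sup_mD_m(f)$.

Suppose that position $r$ pays a prize $v_r$, where $v_1\ge\ldots\ge v_m=0$, and let $d_r=v_r-v_{r+1}$ be the prize differentials. A contestant with loss aversion $\theta\ge0$ who obtains position $r$ with probability $p_r$ has utility
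\begin{align}
\label{U}
U=\sum_rp_rv_r-\theta\sum_{s<r}p_sp_r(v_s-v_r).
\end{align}
This is the utility in \cite{RW}, without the cost of effort.

\begin{lemma}
\label{l:layers}
Let $P_r=p_1+\ldots+p_r$ and $w_\theta(P)=P-\theta P(1-P)$. Then
\begin{align}
\label{layers}
U=\sum_{r=1}^{m-1}d_r\,w_\theta(P_r).
\end{align}
\end{lemma}

Indeed, the expected prize is $\sum_jd_jP_j$. Also, $v_s-v_r=\sum_{s\le j<r}d_j$, and the pairs with $s\le j<r$ have total weight $P_j(1-P_j)$. The slope $w_\theta'(r/m)=1+\theta(2r/m-1)$ is the weight that Ryvkin and Wu obtain for the $r$-th differential.

If the top $r$ positions share the prize equally, only $d_r$ is positive, and the lottery is worth $w_\theta(P_r)/r$. The \emph{loss averse count} $f_\theta$ finds the least $r$ at which $w_\theta(P_r(c))>0$ for some $c$, and elects a candidate with the largest $P_r$. It is a positional rule: it orders standings by the first $r$ with positive value, and then by $P_r$.

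For $\theta\le1$, the count is plurality. For $\theta>1$, it stops as soon as some candidate has $P_r>1-1/\theta$. Thus the number of positions counted rises weakly with $\theta$, as does the optimal number of prizes in a tournament.

\section{The cost of a candidate}
\label{sec:cost}

Our upper bounds come from the following lemma. It shows that a single threshold position is enough to compare two candidates, even if we never observe a ballot that ranks one above the other.

\begin{lemma}
\label{l:upper}
Fix candidates $a,b$ and a position $r$. Suppose that $\alpha=P_r(a)$ and $\beta=1-P_{r-1}(b)$ are positive. Then
\[
S(a)\le\left[1+2\max\left\{\frac{1-\alpha}{\alpha},\frac1\beta\right\}\right]S(b).
\]
\end{lemma}

The proof splits the distance from $b$ to $a$ in two, at the radius of the smallest ball around $b$ that contains $r$ candidates. Voters who put $b$ at position $r$ or lower must be far from $b$ relative to the inner part. Voters who put $a$ at position $r$ or higher must be far from $b$ relative to the outer part. For a voter who does both, the two bounds add.

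Our lower bounds come from one construction. Given the ballots and a nonempty set $I\subset C$, let $\pi(I)$ be the fraction of ballots whose first $|I|$ positions are filled by $I$. For $c\notin I$, let $h(c)$ be the fraction of ballots that rank every member of $I$ above $c$.

\begin{lemma}
\label{l:lower}
If $\pi(I)<1$, there is a pseudometric consistent with the ballots in which
\[
\frac{S(c)}{S(b)}=1+\frac{2h(c)}{1-\pi(I)}\qquad\text{for all }b\in I\text{ and }c\notin I.
\]
\end{lemma}

\section{How distortion is affected by loss aversion}
\label{sec:loss}

The most direct use of (\ref{layers}) is to elect the candidate with the highest score
\begin{align}
\label{score}
\sum_{r=1}^{m-1}d_r\,w(P_r(c)).
\end{align}
Here $w$ is a nondecreasing weighting function with $w(0)=0$ and $w(1)=1$, and the differentials may depend on $m$. Point systems have $w(P)=P$. The next result shows that what matters is the behavior of $w$ near 0 and 1.

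\begin{proposition}
\label{p:weights}
(i) If $w$ is continuous and strictly increasing, the distortion of (\ref{score}) tends to infinity with $m$, whatever the differentials.

(ii) Let $0<q_0\le q_1<1$. Suppose that $w(P)=0$ for $P\le q_0$, that $w(P)=1$ for $P>q_1$, and that all differentials are positive. Then, for every $m$, the distortion of (\ref{score}) is at most
\[
1+2\max\left\{\frac{1-q_0}{q_0},\frac1{1-q_1}\right\}.
\]
\end{proposition}

\begin{example}[trimmed Borda count]
Discard the highest and lowest quarter of each candidate's Borda scores, and average the rest. This is (\ref{score}) with $d_r=1$ and $w$ linear between $\frac14$ and $\frac34$. Its distortion is at most 9, whereas that of the Borda count is unbounded.
\end{example}

Part (i) covers $w_\theta$ for every $\theta\le1$. Hence no prize schedule gives bounded distortion under moderate loss aversion. When $\theta>1$, however, a small chance of a prize has negative value, and the count $f_\theta$ disregards it.

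\begin{proposition}
\label{p:count}
For every $\theta>1$,
\[
D(f_\theta)=1+2\max\left\{\theta,\frac1{\theta-1}\right\}.
\]
\end{proposition}

The two terms are the two errors described in the introduction. The term $1/(\theta-1)$ is the cost of stopping early, and the term $\theta$ is the cost of stopping late. Distortion is therefore U-shaped in loss aversion. The terms are equal at the golden ratio $\varphi=(1+\sqrt5)/2$.

\begin{corollary}
\label{c:bucklin}
Bucklin's rule, $f_2$, has distortion exactly 5. The unique best loss averse count is $f_\varphi$. It stops once a candidate is in the top $r$ on more than a fraction $(3-\sqrt5)/2\approx0.382$ of the ballots, and $D(f_\varphi)=2+\sqrt5$.
\end{corollary}

\section{The optimal positional rule}
\label{sec:opt}

A general positional rule can use all of a candidate's standings, not just one threshold. Our main result is that this does not improve the guarantee.

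\begin{proposition}
\label{p:opt}
For every $\varepsilon>0$ there is an $m_0$ such that $D_m(f)\ge2+\sqrt5-\varepsilon$ for all $m\ge m_0$ and all positional rules $f$. Consequently,
\[
\min_fD(f)=2+\sqrt5,
\]
and the minimum is attained by $f_\varphi$.
\end{proposition}

The proof constructs a cycle of standings. It starts from those of a large group that fills the top of nearly every ballot. At each step, it passes to a much smaller group that is ranked higher on almost all ballots, but far lower on a few. Rejecting this trade costs a factor of about $2+\sqrt5$ or more, so a better rule must accept it.

After many steps, the group is a single candidate, ranked first by about $38\%$ of the voters and far down by the rest. Electing her over the original group again costs about $2+\sqrt5$. A better rule must therefore prefer the original standings, which closes the cycle. The construction needs very many candidates, and we do not determine the optimum for small $m$.

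The cycle relies on comparisons between two standings being independent of the other candidates. Call a rule \emph{tabular} if it may depend in any way on the whole table $(P_r(c))_{r,c}$. For a randomized rule, we measure distortion by expected social cost.

\begin{proposition}
\label{p:table}
(i) Every deterministic tabular rule has distortion at least $1+2\sqrt2$ when $m\ge9$.

(ii) The optimal distortion of randomized tabular rules, over all $m$, is exactly 3.
\end{proposition}

Thus, position counts do not contain enough information to reach the deterministic optimum of 3. With randomization, nothing in the table improves on electing the favorite of a random voter, although unrestricted randomized rules do beat 3 \citep{CRWW}.

\section{Conclusions}
\label{sec:concl}

We have determined the best metric distortion of rules that judge each candidate by her own positions. Point systems fail because they respond to every change in support, including changes near zero and near unanimity. Lemma \ref{l:upper} shows how to avoid this: one threshold per candidate is enough. With a quota of one half, the distortion is 5. With a quota of about $38\%$, it is $2+\sqrt5$, which is optimal.

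One question remains open. The optimal distortion of deterministic tabular rules lies between $1+2\sqrt2$ and $2+\sqrt5$. By Proposition \ref{p:opt}, any improvement on the upper bound must let the comparison between two candidates depend on the tallies of others.

\newpage
\newpage
\appendix
\section{Proofs}
\label{app}

In the constructions below, a group assigned to a block of positions appears there in all orders equally often. Candidates whose positions are not specified are called \emph{fillers}. They occupy the remaining positions in all orders equally often. All fractions are rational, so every construction is realized by a finite electorate.

\bigskip

\begin{proof}{\bf of Lemma \ref{l:upper}}
Let $x_c=\rho(b,c)$ and $\Delta_i=2\rho(i,b)$. If voter $i$ ranks $c$ weakly above $c'$, then $\rho(i,c)\le\rho(i,c')\le\rho(i,b)+x_{c'}$. Since $x_c\le\rho(i,b)+\rho(i,c)$, we obtain
\begin{align}
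\label{tri}
\rho(i,c)-\rho(i,b)\le x_{c'},\qquad x_c\le x_{c'}+\Delta_i.
\end{align}
In particular, $\rho(i,a)-\rho(i,b)\le x_a$ for every voter. Let $z$ be the $r$-th smallest of the numbers $x_c$, $c\in C$, and let $y=\min\{z,x_a\}$.

Suppose $\pos_i(a)\le r$. At least $r$ candidates have $x_c\le z$, so one of them has $\pos_i(c)\ge r$ and is weakly below $a$. By (\ref{tri}), $\rho(i,a)-\rho(i,b)\le y$ and $\Delta_i\ge x_a-y$.

Suppose $\pos_i(b)\ge r$. The first $r$ candidates on the ballot are weakly above $b$, so each has $x_c\le\Delta_i$. Hence $\Delta_i\ge z\ge y$.

If both conditions hold, then $a$ is weakly above $b$, and $\Delta_i\ge x_a=(x_a-y)+y$. In all cases, therefore,
\[
\Delta_i\ge(x_a-y)\,\mathbf 1\{\pos_i(a)\le r\}+y\,\mathbf 1\{\pos_i(b)\ge r\}.
\]
Averaging over voters gives
\[
2S(b)\ge\alpha(x_a-y)+\beta y,\qquad S(a)-S(b)\le(1-\alpha)(x_a-y)+y.
\]
Both $x_a-y$ and $y$ are nonnegative, so comparing their coefficients proves the lemma.
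\end{proof}

\begin{proof}{\bf of Lemma \ref{l:lower}}
Place all members of $I$, and all voters whose ballots begin with $I$, at a vertex $o$. Give every other candidate and voter a vertex of their own. Join these candidates to $o$ by edges of length 2, and these voters to $o$ by edges of length 1. Also join each of these voters, by an edge of length 1, to every candidate outside $I$ whom she ranks above some member of $I$. Let $\rho$ be the shortest-path distance.

A voter at $o$ is at distance 0 from $I$ and 2 from all other candidates. Any other voter is at distance 1 from every candidate down to her lowest-ranked member of $I$, and 3 from the rest. Thus $\rho$ is consistent with the ballots, and $S(b)=1-\pi(I)$ for $b\in I$. For $c\notin I$, the difference $\rho(i,c)-\rho(i,b)$ is 2 if $i$ ranks all of $I$ above $c$, and 0 otherwise. Hence $S(c)=S(b)+2h(c)$.
\end{proof}

\begin{proof}{\bf of Proposition \ref{p:weights}}

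\noindent{\bf Part (i)}: Fix a rational $e\in(0,1)$ and let $\delta=\min\{w(e)/2,\,1-w(1-e)\}>0$. Choose integers $J\ge2$ and $L$ with $w(1/J)\le w(e)/2$ and $\delta(L-1)\ge1$. Let $m\ge2J^L$. Among the $L$ blocks of indices $(J^{j-1},J^j]$, $j=1,\ldots,L$, choose one with the smallest sum of differentials. Write it as $(k/J,k]$, and call its sum $T$.

Let $I$ be a group of $k$ candidates, and let $a\notin I$. A fraction $1-e$ of the ballots rank $I$ at the top and $a$ next. The others rank $a$ first and $I$ at the bottom. For $b\in I$, the difference $w(P_r(a))-w(P_r(b))$ is at least
\begin{itemize}
\item $w(e)-w(1/J)\ge\delta$, for $r\le k/J$;
\item $-1$, for $k/J<r\le k$;
\item $1-w(1-e)\ge\delta$, for $k<r\le m-k$;
\item $0$, for $r>m-k$.
\end{itemize}
The other $L-1$ blocks lie in the first and third ranges. Hence the score of $a$ minus that of $b$ is at least $\delta(L-1)T-T\ge0$, and some candidate outside $I$ is a winner. Every such candidate has $h\ge1-e$, and $\pi(I)=1-e$. Lemma \ref{l:lower} gives distortion at least $1+2(1-e)/e$. Since $e$ is arbitrary, the claim follows.

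\noindent{\bf Part (ii)}: Let $a$ be a winner, and let $r$ be the least position with $P_r(a)>q_0$. Suppose that $P_{r-1}(b)>q_1$ for some $b$, so that $r\ge2$. Then $w(P_j(a))=0$ for $j\le r-1$, and $w(P_j(b))=1$ for $j\ge r-1$. Every term in the score of $b$ is at least the corresponding term for $a$, and term $r-1$ is larger by $d_{r-1}>0$. This contradicts the choice of $a$. Thus, Lemma \ref{l:upper} applies to every $b$ with $\alpha>q_0$ and $\beta\ge1-q_1$.
\end{proof}

\begin{proof}{\bf of Proposition \ref{p:count}}
Let $q=1-1/\theta$, so that $1/(1-q)=\theta$ and $(1-q)/q=1/(\theta-1)$. If the count stops at $r$ and elects $a$, then $P_r(a)>q$ and $P_{r-1}(b)\le q$ for every $b$. Lemma \ref{l:upper} gives the upper bound. Two elections show that it is tight.

First, take $p\in(q,1)$. A fraction $p$ of the ballots rank $a$ first, and the others rank her last. For large $m$, she is the unique winner at $r=1$. With $I=C\setminus\{a\}$, we have $h(a)=\pi(I)=1-p$. Lemma \ref{l:lower} gives the ratio $1+2(1-p)/p$, which tends to $1+2/(\theta-1)$ as $p\downarrow q$.

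Second, take $p,e\in(0,q]$ with $q<p+e<1$. The ballots begin as follows, where $*$ denotes a filler:
\[
b,a\ \ (\text{fraction }p);\qquad a,*,b\ \ (\text{fraction }e);\qquad *,*,b,a\ \ (\text{the rest}).
\]
Let $m$ satisfy $2/(m-2)\le q$. Then no candidate has $P_1>q$, and only $a$ has $P_2>q$, so $a$ wins. With $I=\{b\}$, we have $\pi(I)=p$ and $h(a)=1-e$. The ratio is $1+2(1-e)/(1-p)$, which tends to $1+2\theta$ as $p\uparrow q$ and $e\downarrow0$.
\end{proof}

\begin{proof}{\bf of Proposition \ref{p:opt}}
Fix a rational $p\in(0,\frac12)$ and an integer $L\ge1$. Let $e=(1-p)/L$, and choose an integer $N\ge1/e$. Define
\[
k_j=N^{L-j},\qquad t_j=(L+2-j)k_0,\qquad j=0,\ldots,L,
\]
and let $m\ge t_0/e+k_0+1$. We show that every positional rule satisfies
\begin{align}
\label{bound}
D_m(f)\ge\Lambda:=1+2\min\left\{\frac{1-e}{1-p},\frac{1-p}{p}\right\}.
\end{align}
As $p\to1/\varphi^2$ and $L\to\infty$, both terms in the minimum tend to $\varphi$. Since $1+2\varphi=2+\sqrt5$, inequality (\ref{bound}) and Corollary \ref{c:bucklin} prove the proposition.

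Let $Q(t,k)$ be the uniform distribution on positions $t+1,\ldots,t+k$. Define the position distributions
\begin{align*}
\mu_0&=(1-p)\,Q(0,k_0)+p\,Q(1,k_0),\\
\mu_j&=(1-je)\,Q(0,k_j)+je\,Q(t_j,k_j),\qquad j=1,\ldots,L.
\end{align*}
Call the component $je\,Q(t_j,k_j)$ the \emph{far part} of $\mu_j$, and the remainder its \emph{near part}. All of $\mu_0$ is near. Near parts are supported on positions at most $k_0+1\le t_L$, and every $\mu_j$ is supported on positions at most $t_0$.

Suppose that $D_m(f)<\Lambda$, and write $\prec$ for the strict part of the ordering used by $f$.

\medskip
\noindent{\bf Step 1}: \emph{$\mu_j\prec\mu_{j+1}$ for $j=0,\ldots,L-1$.}

Take a candidate $a$ and a group $I$ of $k_{j+1}$ other candidates. Let the position of $a$ have distribution $\mu_j$. The near part of $\mu_j$ has mass $1-je>e$. It puts mass at most $k_{j+1}/k_j=1/N\le e$ on the first $k_{j+1}$ positions. We can therefore mark a fraction $e$ of all ballots, chosen from the near part, so that the marked ballots include all those with $\pos(a)\le k_{j+1}$.

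On the marked ballots, and on those in the far part of $\mu_j$, put $I$ in positions $t_{j+1}+1,\ldots,t_{j+1}+k_{j+1}$. On all other ballots, put $I$ at the top. These positions never include that of $a$:
\begin{itemize}
\item on marked ballots, $\pos(a)\le k_0+1\le t_{j+1}$;
\item on far ballots, $\pos(a)>t_j\ge t_{j+1}+k_{j+1}$;
\item on all other ballots, $\pos(a)>k_{j+1}$.
\end{itemize}
Each member of $I$ then has distribution $\mu_{j+1}$, and
\[
0<1-\pi(I)=(j+1)e\le1-p.
\]
Candidate $a$ is below all of $I$ except on the marked ballots, so $h(a)=1-e$. There are at least $t_0/e$ fillers, so each is in the first $t_0$ positions on at most a fraction $e$ of the ballots. Hence $h(c)\ge1-e$ for every $c\notin I$.

By Lemma \ref{l:lower}, every candidate outside $I$ has a cost ratio of at least $\Lambda$, and so cannot be a winner. The winners therefore belong to $I$, and $a$ is not among them. This gives $\mu_j\prec\mu_{j+1}$.

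\medskip
\noindent{\bf Step 2}: \emph{$\mu_L\prec\mu_0$.}

Take a candidate $a$ and a group $I$ of $k_0$ other candidates. On a fraction $1-p$ of the ballots, put $I$ at the top and $a$ in position $t_L+1$. On the rest, put $a$ first and $I$ next. Members of $I$ have distribution $\mu_0$. Since $k_L=1$ and $Le=1-p$, candidate $a$ has distribution $\mu_L$.

Here $\pi(I)=1-p$, and $h(c)\ge1-p$ for every $c\notin I$. By Lemma \ref{l:lower}, all these candidates have a cost ratio of at least $1+2(1-p)/p\ge\Lambda$. As in Step 1, it follows that $\mu_L\prec\mu_0$.

\medskip
Together, the two steps give $\mu_0\prec\mu_1\prec\ldots\prec\mu_L\prec\mu_0$. This contradicts transitivity and proves (\ref{bound}).
\end{proof}

\begin{proof}{\bf of Proposition \ref{p:table}}

\noindent{\bf Part (i)}: Take a candidate $z$ and two disjoint groups $G$ and $H$ of four other candidates each. Any further candidates are at the bottom of all ballots. For a rational $p\in(0,\frac37]$, let the ballots be
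\[
G,z,H\ \ (\text{fraction }1-p);\qquad z,H,G\ \ (\text{fraction }p).
\]
If the rule elects a candidate outside $G$, Lemma \ref{l:lower} with $I=G$ gives a ratio of at least $1+2(1-p)/p$.

Suppose instead that it elects $g\in G$. Ballots of the first kind with $g$ in positions 2--4 have mass $\frac34(1-p)\ge p$. Select mass $p$ of them, proportionally across all orders. On each, swap $g$ with the occupant of a uniformly chosen position among 6--9. On every ballot of the second kind, swap $g$ with the occupant of a uniformly chosen position among 2--4.

The first set of swaps moves mass $p$ of $g$ from the uniform distribution on 2--4 to the uniform distribution on 6--9. It moves mass $p/4$ of each member of $H$ in the opposite direction. The second set reverses both changes. The table is therefore unchanged, and $g$ is still elected. But $z$ is now above $g$ on a fraction $2p$ of the ballots, and is first on a fraction $p$. Lemma \ref{l:lower} with $I=\{z\}$ gives the ratio $1+4p/(1-p)$.

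Both ratios tend to $1+2\sqrt2$ as $p\to\sqrt2-1<\frac37$.

\noindent{\bf Part (ii)}: Electing each $c$ with probability $P_1(c)$ is a tabular rule, and its distortion is at most 3 \citep{AP}.

For the lower bound, let $M\ge2$, $K=M^2$ and $m\ge M^3+M$. Designate $M$ candidates as leaders, and list them starting from any leader $b$. For $j$ uniform on $\{1,\ldots,K\}$, put them in positions $j,j+1,\ldots,j+M-1$, reduced modulo $K$ to $\{1,\ldots,K\}$. Each leader's position is uniform on $\{1,\ldots,K\}$, and the fillers are treated symmetrically. The table, and hence the rule's lottery, does not depend on $b$. Choose $b$ to be a leader elected with probability at most $1/M$.

Candidate $b$ is above all other leaders unless the list wraps around, which happens on less than a fraction $1/M$ of the ballots. Each filler is in the first $K$ positions on at most a fraction $K/(m-M)\le1/M$ of the ballots. Thus, with $I=\{b\}$, we have $\pi(I)=1/K$ and $h(c)\ge1-1/M$ for every $c\ne b$. By Lemma \ref{l:lower}, the expected cost ratio is at least $1+2(1-1/M)^2$, which tends to 3.
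\end{proof}

\end{document}
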